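# Exact law for the roundoff-induced coalescence of noisy logistic trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two logistic maps driven by a common bounded noise coalesce when they are iterated with $N$ digits. We prove, for every noise strength $W$, that the coalescence time is asymptotically exponentially distributed, with mean $e^{A(W)}10^{\kappa(W)N}$ and $0<\kappa(W)<1$. Both coefficients are identified. For $W\ge1$ the mean is $C\,10^{N/2}$ with $7.47<C<7.51$. For weak noise $1-\kappa$ is of order $W$.

---

A chaotic map pulls nearby orbits apart. A computer, however, has only finitely many numbers, and two copies of a map fed with the same noise never separate once they have been rounded to the same one. The waiting time for this accident tells whether a synchronization seen in a simulation is genuine, as it is for negative Lyapunov exponents [1], or an artifact.

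The standard example is due to Maritan and Banavar (MB) [2]. They iterated two copies of

$$x'=f(x)+\xi,\qquad f(x)=4x(1-x),\tag{1}$$

with a common $\xi$, uniform in $[-W,W]$ and redrawn whenever a trajectory would leave $[0,1]$. They saw a collapse for strong noise. Pikovsky [3] found the Lyapunov exponent to be positive and blamed the precision, while Herzel and Freund [4] stressed the bias caused by the redrawing. Longa, Curado and Oliveira (LCO) [5] then simulated the model with $N\le16$ digits. They fitted the mean $T$ of the coalescence time $\tau$ by $\ln T=A(W)+B(W)N$, and reported $T\sim10^{N/2}$ for $W\approx1$ and a minimum of $T$ near $W=0.6$. Their explanation was heuristic.

Two other lines of work come closest to ours. Roth and Wilkinson [6] treated numerical coalescence as a first-passage problem, in a diffusion approximation designed for the threshold of chaos. In exact arithmetic, small separations are governed by the nonzero root of the moment Lyapunov function [7,8]. For random circle maps without critical points, Goverse, Homburg and Lamb [9] proved two-sided bounds of this kind on the stationary two-point measure, when the root is smaller than $1/2$ in modulus. To our knowledge the LCO law has not been proved, and its coefficients have not been determined.

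In this letter we prove the following, with the rounding treated exactly.

*(a)* For every $W>0$ the Lyapunov exponent is positive. There are constants $A(W)$ and $0<\kappa(W)<1$ such that, as $N\to\infty$,

$$\ln T=A(W)+\kappa(W)N\ln10+o(1),\qquad \mathrm{Prob}(\tau>sT)\to e^{-s}\quad(s\ge0).\tag{2}$$

Here $\kappa$ is the only $p\in(0,1)$ for which the operator (4) has leading eigenvalue one, and $A$ is given by Eq. (21). Both are the same whether one rounds before or after adding the noise.

*(b)* For $W\ge1$ one has $\kappa=1/2$ and $7.47<e^{A}<7.51$.

*(c)* The function $\kappa(W)$ is continuous, and $\kappa<1/2$ for $1/2\le W<1$. As $W\to0$, $1-\kappa$ stays between two positive multiples of $W$. Hence the slope $B=\kappa\ln10$ attains a positive minimum at some $0<W<1$.

We first fix the model. Put $M=10^N$ and $\varepsilon=1/M$, and let $[x]$ be the multiple of $\varepsilon$ nearest to $x$, with ties rounded up. In *scheme I*, $x'=[f(x)+\xi]$ and $y'=[f(y)+\xi]$, where $\xi$ is uniform among the reals in $[-W,W]$ that keep both sums in $[0,1]$. In *scheme II*, $x'=[f(x)]+\xi$ and $y'=[f(y)]+\xi$, where $\xi$ is uniform among the multiples of $\varepsilon$ with the same property. The time $\tau$ is the first $n$ with $x_n=y_n$. The initial points are roundings of two independent uniform numbers, or of two fixed numbers with $0<|f(x)-f(y)|<1$.

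Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and of the state. We write $a(m)=|f'(m)|=4|1-2m|$, and $\langle\cdot\rangle_z$ is the average over $m$ in the window $I(z)=[z-W,z+W]\cap[0,1]$. For $0\le p<1$, $k\ge0$ and $E\subset[0,1]$,

$$\int_Ea^{-p}dm\le C|E|^{1-p},\qquad\int_E(1+ka)^{-p}dm\le C(1+k)^{-p}|E|^{1-p}.\tag{3}$$

The exponent comes from the operator

$$L_p\phi(z)=\big\langle a(m)^{-p}\phi(f(m))\big\rangle_z,\qquad 0\le p<1.\tag{4}$$

By (3), $L_p$ maps bounded functions to Hölder functions of exponent $1-p$. It is compact on $C[0,1]$ and norm continuous in $(p,W)$.

Consider the one-point chain $z\to m\to f(m)$, with $m$ uniform in $I(z)$. Since $f$ is conjugate to the tent map, some iterate $f^{n_0}$ maps every window onto $[0,1]$. Any target is therefore reached in $n_0$ steps by choosing the first $m$ and using zero noise afterwards. Noise sequences within $\delta$ of this one have probability at least $c\delta^{n_0}$ and end within $C\delta$ of the target. So the next $m$ has a density bounded below on $[0,1]$, and

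$$L_p^{\,n_0+1}\phi\ \ge\ c\int_0^1a^{-p}\,\phi\circ f\,dm\qquad(\phi\ge0),\tag{5}$$

with $c$ independent of $p$. By the Krein–Rutman theorem, the spectral radius $r(p)$ is a simple eigenvalue with an eigenfunction $\psi_p>0$. It is continuous in $(p,W)$ and, by Hölder's inequality, log-convex in $p$. Moreover $r(0)=1$, and (5) gives $r(p)\to\infty$ as $p\to1$.

To obtain a root of $r(p)=1$ we show that, for every $W$, some continuous function $u$ satisfies

$$\langle\ln a-u\circ f\rangle_z+u(z)>0\qquad\text{for all } z\in[0,1].\tag{6}$$

Put $v=2m-1$, $w=2W$ and $s=|2z-1|$. Then $a=4|v|$, and by symmetry we may take $v$ uniform on $[s-w,s+w]\cap[-1,1]$. Let $G$ be the geometric mean of $|v|$.

If the window is $[l,1]$, then $G\ge1/e$ for $l\ge0$, and $\ln G=-1+|l|\ln|l|/(1+|l|)\ge-1-1/e$ for $l<0$. In both cases $G>1/4$. If the window is $[s-w,s+w]$, then, with $Y=s^2/w^2$,

$$G\ge\frac we\Big(1+\frac Y2\Big)\quad(s\le w),\qquad G\ge s-0.27w\quad(s\ge w).$$

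The first bound follows from $\ln(eG/w)=\frac12\sum_\pm(1\pm\sqrt Y)\ln(1\pm\sqrt Y)\ge Y/2$. The second holds because $G$ is concave in $w\in[0,s]$, with end values $s$ and $2s/e$. Thus for $w>0.68$ we always have $G>1/4$, and $u=0$ works.

For $w\le0.68$ take $u(z)=\ln\{4z(1-z)+1.4w\}$. By Jensen's inequality, (6) follows from

$$\Delta\equiv G(1-s^2)+1.4w\,(G-\tfrac14)-H>0,\qquad H=\langle v^2(1-v^2)\rangle .$$

For the window $[s-w,s+w]$ one has $H=s^2+w^2/3-s^4-2s^2w^2-w^4/5$. There are four cases.

*(i) Window $[s-w,s+w]$ with $s\ge w$.* Using $H\le s^2(1-s^2)+w^2/3$ and $w\le s$,

$$\Delta/w\ge(1-s^2)(0.73-s)+1.022s-0.35-s/3\ge0.38-0.312s+s^2(s-0.73).$$

This is positive, since $s^2(s-0.73)>-0.058$.

*(ii) Window $[s-w,s+w]$ with $s<w$.* Using $1/e>0.367$ and $0\le Y\le1$,

$$\Delta/w\ge0.017+0.1804w+0.2w^3+Y(0.1835-0.7431w-0.5505w^2+2w^3).$$

The right side is affine in $Y$ and positive at $Y=0$. At $Y=1$ it exceeds $(w-0.4)^2(2.2w+1.2)+0.038w+0.008$.

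*(iii) Window $[l,1]$ with $l\ge0$.* Put $\ell=1-l$. Then $1-s=\ell-w$ and $s\ge0.32$, so $G(1+s)\ge1.4(G-\frac14)$ and $\Delta\ge1.4\ell(G-\frac14)-H$. Concavity in $\ell$ gives $G\ge1-(1-1/e)\ell$. Therefore

$$\Delta/\ell\ge1.05-0.886\ell-(1-5\ell/3+\ell^2-\ell^3/5).$$

The right side is concave on $[0,1]$ and positive at both ends.

*(iv) Window $[l,1]$ with $l<0$.* Here $s<0.68$ and $|l|\le2w-1\le0.36$. The function $v^2(1-v^2)$ has mean $2/15$ on $[0,1]$ and is smaller than $2/15$ on $[l,0]$. Hence $H\le2/15<(1-0.68^2)/4<G(1-s^2)$.

This proves (6). Averaging it over the stationary law of $z$ shows that the Lyapunov exponent is positive. Expanding in $p$ gives $L_pe^{pu}\le(1-cp+Cp^2)e^{pu}$, so $r(p)<1$ for small $p>0$. By convexity there is a unique root $\kappa\in(0,1)$, with $r<1$ on $(0,\kappa)$ and $r>1$ on $(\kappa,1)$. It is continuous in $W$.

We next study two trajectories that are very close, with their distance $t$ measured in units of $\varepsilon$. Consider the following chain on $[0,1]\times[0,\infty)$. From $(z,t)$, round $t$ at random to an adjacent integer $k$ with mean $t$, draw $m$ independently from $I(z)$, and move to $(f(m),ka(m))$. Its transition operator $Q$ is the linear interpolation, between integer values of $t$, of

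$$Q_0g(z,t)=\langle g(f(m),ta(m))\rangle_z .$$

Let $h(z,t)$ be the probability that this chain ever reaches $t=0$, so that $h=Qh$. We shall prove that

$$t^{\kappa}h(z,t)\to c_*\psi_\kappa(z)\quad\text{uniformly in $z$ as }t\to\infty,\qquad 0<c_*<\infty.\tag{7}$$

For $0<p<1$, let $g_p(z,t)$ be $\psi_p(z)$ times the linear interpolation of the sequence $(1+k)^{-p}$. That interpolation differs from $(1+t)^{-p}$ by $O((1+t)^{-2})$, and $\int_0^\infty\{s^{-p}-(1+s)^{-p}\}ds<\infty$. Hence

$$|Qg_p-r(p)g_p|\le C/(1+t).\tag{8}$$

Take $q\in(\kappa,1)$ and normalize $\psi_q$ so that $g_q\le g_\kappa/2$. By (8), for large $t_1$, the function $g_\kappa-g_q$ is a supermartingale and $g_\kappa+g_q$ is a submartingale until the chain enters $\{t\le t_1\}$. Paths that never enter contribute nothing in the limit, because for a fixed $p<\kappa$ we have $Qg_p\le\gamma g_p$ on $\{t>t_1\}$ with $\gamma<1$. By optional stopping, the probability of entering is comparable to $(1+t)^{-\kappa}$.

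From $\{t\le t_1\}$, absorption has probability at least $c$. Indeed, after $n_0$ steps $t$ is still bounded and the next $m$ has a density bounded below near $1/2$. So $t$ drops below $1/2$, and is then rounded to zero, with probability at least $c$. Thus

$$c(1+t)^{-\kappa}\le h\le C(1+t)^{-\kappa}.\tag{9}$$

Let $\mathcal C_p$ be the class of functions that are linear in $t$ between consecutive integers and obey

$$|g|\le\frac C{(1+t)^{p}},\qquad|g(z,t)-g(z',t)|\le\frac{C|z-z'|^{1-p}}{(1+t)^{p}},\qquad|\partial_tg|\le\frac C{1+t}.\tag{10}$$

Clearly $g_p\in\mathcal C_p$. We claim that $h\in\mathcal C_\kappa$. The second bound in (10) follows from $h=Qh$, (3) and (9). For the third, let $k\ge1$ and write $h(z,k+1)$ as the average of $h(1-v^2,4(k+1)|v|)$ over the window. The substitution $v=kv'/(k+1)$ turns the second argument into $4k|v'|$. It changes the Jacobian, the end points and the first argument by $O(1/k)$. The first two changes cost $C/k$, and the last costs $Ck^{-\kappa}k^{-(1-\kappa)}$. So $|h(z,k+1)-h(z,k)|\le C/k$.

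It follows that $|\partial_tQ_0h|\le C/(1+t)$, and hence $|h-Q_0h|\le C/(1+t)$. Put $V_p(z,t)=\psi_p(z)t^{-p}$. Since $Q_0V_\kappa=V_\kappa$, the formula $\tilde Qg=Q_0(V_\kappa g)/V_\kappa$ defines a Markov kernel, and

$$h/V_\kappa=\tilde Q(h/V_\kappa)+F,\qquad|F|\le C\min(t^\kappa,t^{\kappa-1}),\tag{11}$$

with $F$ continuous.

Under $\tilde Q$ the pair $(z_n,S_n)$, where $S_n=-\sum_{j\le n}\ln a(m_j)$, is a Markov random walk. By (5), $z_n$ satisfies Doeblin's condition, and its stationary law $\tilde\mu$ is equivalent to Lebesgue measure. For $0<p<\kappa$ we have $\tilde{\mathbb E}\,e^{-(\kappa-p)S_n}\le Cr(p)^n$. So the mean increment $\lambda_*$, which is finite by (3), is positive, and $t_n\to0$. As $h/V_\kappa\le C\min(1,t^\kappa)$, iterating (11) gives $h/V_\kappa=\sum_n\tilde Q^nF$.

The walk is nonarithmetic. Suppose that $\ln a(m)+\chi(f(m))\equiv\chi(z)$ modulo some $b>0$, for almost all $z$ and $m\in I(z)$. The windows overlap, so $\chi$ is almost everywhere constant modulo $b$. Then $\ln a\equiv0$ almost everywhere, which is false.

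We now use the Markov renewal theorem [10]. It applies to a nonarithmetic walk with an aperiodic Harris recurrent driving chain and positive drift, and to functions $\Psi(z,s)$, continuous in $s$, for which $\sum_j\sup_{j\le s<j+1}|\Psi(z,s)|$ is $\tilde\mu$-integrable. It states that, for $\tilde\mu$-almost every starting point,

$$\tilde{\mathbb E}\sum_n\Psi(z_n,s-S_n)\to\lambda_*^{-1}\iint\Psi\,d\tilde\mu\,ds\qquad(s\to\infty).$$

The choice $\Psi(z,s)=F(z,e^s)$ gives (7) for almost every $z$. The convergence is uniform by (10), and $c_*>0$ by (9).

Let us now return to the actual pair of trajectories. We describe it by the midpoint $z$ and the distance $d=\varepsilon t$ of the two numbers to which the noise is about to be added. The first time $\sigma$ at which $d=0$ satisfies $\sigma\le\tau\le\sigma+1$. Without rounding, the new midpoint $m$ is uniform on

$$J(z,d)=I(z)\cap[d/2,1-d/2],\qquad|J|\ge\min(W,1-d),$$

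and the next state is

$$\Phi(m,d)=\big(f(m)-d^2,\ d\,a(m)\big).\tag{12}$$

Call this kernel $P$, and call the rounded one $P_\varepsilon$. In either scheme the rounded step can be coupled with (12) so that the results differ by $O(\varepsilon)$.

The central estimate is the following. For $0<p<1$ there is $\alpha_p\in(0,p)$ such that, for each $g\in\mathcal C_p$ and with $d_\varepsilon=d+\varepsilon$,

$$|P_\varepsilon g-Qg|\le C(1+t)^{-p}d_\varepsilon^{\alpha_p}\qquad(0<d\le\tfrac12),\tag{13}$$

$$|P_\varepsilon g|\le C\varepsilon^p(1-d+\varepsilon)^{-p}\qquad(d\ge\tfrac12).\tag{14}$$

For (14), note that the next distance obeys $1+t'\ge c(1+|1-2m|/\varepsilon)$, and average over $J$.

For (13), let $k$ be an integer adjacent to $t$ and put $G_k(m)=g(f(m),ka(m))$. By (10), moving $m$ by at most $\varepsilon$ and the first argument by at most $Cd_\varepsilon$ changes $G_k$ by at most

$$C\{(1+ka)^{-p}d_\varepsilon^{1-p}+k\varepsilon/(1+ka)\}.$$

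The average of this over $J$ is at most

$$C\{(1+t)^{-p}d_\varepsilon^{1-p}+\varepsilon\ln M\}.\tag{15}$$

By (3), replacing $J$ by $I(z)$ also costs at most (15). Since $(1+t)^{-p}=\varepsilon^pd_\varepsilon^{-p}$, such errors are allowed in (13) whenever $\alpha_p\le1-p$.

In scheme I the next state is $\Phi(\hat m,\varepsilon K)$, where $|\hat m-m|\le\varepsilon/2$ and $\varepsilon K=[m+d/2]-[m-d/2]$. Up to (15), $P_\varepsilon g$ is thus the average of $G_{K(m)}(m)$. The integer $K(m)$ is adjacent to $t$, is $\varepsilon$-periodic in $m$, and has mean $t$. Replacing the indicator of $K=k$ by its mean costs the average oscillation of $G_k$ over a period, plus $C\varepsilon$ for an incomplete period. This is again bounded by (15), and what remains is $Qg$.

In scheme II, $t=k$ is an integer and the new points are $j\varepsilon$ and $(j-k)\varepsilon$, with $j$ uniform in an interval of integers. Let $m_j$ be their midpoint, and let $\chi_j=M\{[f(j\varepsilon)]-f(j\varepsilon)\}$. Then

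$$t'=ka(m_j)+\operatorname{sgn}(1-2m_j)(\chi_j-\chi_{j-k})$$

is an integer adjacent to $ka(m_j)$. Since $g$ is linear between integers,

$$g(f(m_j),t')=G_k(m_j)+b_j(\chi_j-\chi_{j-k}),$$

where $b_j$ is the signed slope of $g$ there. The first term gives a Riemann sum for $Qg$, with error (15). Let $R$ be the average of the second term, and put $\eta=(1-p)/30$.

For $k\ge M^\eta$, the bound $|b_j|\le C/(1+ka(m_j))$ gives

$$|R|\le Ck^{-1}\ln(2+k)\le Ck^{-p}\varepsilon^{\eta(1-p)/2}.$$

For $k<M^\eta$ we use cancellation. The number $\chi_j$ is a sawtooth function of mean zero, evaluated at $4j^2/M$. Over any range of at most $M+1$ consecutive integers, the standard bound for incomplete Gauss sums gives $|\sum_je^{8\pi inj^2/M}|\le C\sqrt{nM}\ln M$. The Erdős–Turán and Koksma inequalities [11], with frequencies $n\le M^{1/3}$, then give $|\sum_j\chi_j|\le CM^{2/3}\ln M$.

Cut the range of $j$ into $O(M^{1/4})$ blocks of length at most $M^{3/4}$, on each of which $\lfloor ka(m_j)\rfloor$ and the sign of $1-2m_j$ are constant. By (10), $b_j$ varies by $O(M^{-(1-p)/4})$ on a block. Hence

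$$|R|\le C(M^{-(1-p)/4}+M^{-1/12}\ln M)\le CM^{-2\eta}\le Ck^{-p}\varepsilon^{\eta}.$$

This proves (13) in both schemes, with $\alpha_p=\min\{p,\eta(1-p)\}/2$.

We also need two facts about the unrounded chain $P$ on $0<d<1$. It has at most one stationary law, and such a law charges $\{d<\delta\}$ for every $\delta>0$. To see this, write the two noisy points as $\sin^2\theta_1$ and $\sin^2\theta_2$, with $\theta_i\in[0,\pi/2]$. The sum $\theta_1+\theta_2$ increases strictly with $m\in J$, so for some $m$ it equals a multiple of $\pi/2^n$, for some $n$. As $f^n(\sin^2\theta)=\sin^2(2^n\theta)$, the two points then meet after $n$ noiseless steps. They can next be steered to $z=1/2$. By continuity, every state leads with positive probability to $\{d<\delta,\ |z-\frac12|<\delta\}$, which gives the second fact.

From such a state, with $\delta$ small, $m$ has a positive density around $1/2$. So $d'=d\,a(m)$ has a positive density on some interval $(0,\delta')$, with $z'$ close to $1$. The following midpoint $m'$ is uniform on an interval containing $E=[1-W_1/2,1-W_1/4]$, where $W_1=\min(W,1)$. Every stationary law therefore dominates the image under $\Phi$ of a positive density on some set $E\times(0,\delta')$. No two such laws are mutually singular, which gives uniqueness.

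We can now compute the coalescence time. Fix $\theta>0$ and choose any $\beta=\beta(\varepsilon)$ with $0<1-\beta\le\theta\varepsilon^\kappa$. For the rounded chain $X_n=(z_n,d_n)$ define

$$\nu[g]=\mathbb E\sum_{n<\sigma}\beta^ng(X_n),\qquad Z=\nu[1]=\frac{1-\mathbb E\beta^\sigma}{1-\beta}.$$

For bounded $g$, telescoping gives

$$\nu[\beta P_\varepsilon g-g]=\mathbb E\beta^\sigma g(X_\sigma)-\mathbb Eg(X_0).\tag{16}$$

Fix exponents with $\kappa-\alpha_\kappa<p<\kappa<q<1$. We need three bounds on $\nu$.

First, $\nu[1_{t\le t_2}]\le C$ for each fixed $t_2$. Indeed, from $t\le t_2$ the chain reaches in $n_0$ steps, with probability at least $c$, a state with bounded $t$ whose window contains a fixed neighborhood of $1/2$. There (13), applied to $g=(1-t)_+$, gives $\mathbb E(1-t')_+\ge c$. In scheme II this is the probability of absorption. In scheme I a distance $t'<1$ is rounded to zero with probability $1-t'-O(\varepsilon)$. So each visit leads to absorption within $n_0+2$ steps with probability at least $c$.

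Second, $d'\le4d(1-d)+C\varepsilon$, so $d'$ can be near $1$ only if $d$ is near $1/2$. In that case $d\,a(m)$ has a bounded density. Hence $\mathrm{Prob}(d'\ge1-s)\le C(s+\varepsilon)$ from every state. The initial law obeys the same bound, and so

$$\nu[(1-d+\varepsilon)^{-q}]\le C(1+Z).\tag{17}$$

Third, (8), (13) and (14) give, for some $\gamma<1$ and some $t_2$,

$$P_\varepsilon g_p\le\gamma g_p+C1_{t\le t_2}+C\varepsilon^p(1-d+\varepsilon)^{-p}.$$

Inserting this in (16) and using the first two bounds, we find

$$\nu[g_p]\le C(1+\varepsilon^pZ),\qquad\text{that is,}\qquad\nu[d_\varepsilon^{-p}]\le C(\varepsilon^{-p}+Z).\tag{18}$$

Now take $g=h$ in (16). We have $h(X_\sigma)=1$ and $\mathbb Eh(X_0)\to0$, while $(1-\beta)\nu[h]\to0$ by (18). Therefore

$$(1-\beta)Z+\beta\,\nu[P_\varepsilon h-h]=1+o(1).\tag{19}$$

Since $Qh=h$, the estimates (13) and (14) give

$$\varepsilon^{-\kappa}|P_\varepsilon h-h|\le C\{d_\varepsilon^{\alpha_\kappa-\kappa}+(1-d+\varepsilon)^{-\kappa}\}.\tag{20}$$

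Together, (17)–(20) force $Z\ge c\varepsilon^{-\kappa}$. The probability measures $\nu/Z$ thus have bounded moments of $d_\varepsilon^{-p}$ and of $(1-d+\varepsilon)^{-q}$. Any weak limit lives on $0<d<1$, where $P$ preserves continuity, and it is stationary for $P$ by (16). By uniqueness, $\nu/Z$ converges to a single law $\mu$, the same for both schemes, under which $d^{-p}$ and $(1-d)^{-q}$ are integrable.

From here on $V_p$ means $\psi_p(z)d^{-p}$. By (7), the function $\varepsilon^{-\kappa}(P_\varepsilon h-h)$ tends to $c_*(PV_\kappa-V_\kappa)$ uniformly on compact subsets of $0<d<1$. In taking this limit, the values $|1-2m|<\delta$ contribute only $O(\delta^{1-\kappa})$, by (9). The convergence is uniformly integrable by (20) and the choice of $p$ and $q$. So (19) becomes

$$Z\{1-\beta+(c_*\Gamma+o(1))\varepsilon^\kappa\}=1+o(1),\qquad\Gamma=\int(PV_\kappa-V_\kappa)\,d\mu .$$

A constant of this form is familiar from Goldie's implicit renewal theory [12].

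It remains to show that $\Gamma>0$. Divide (8) and (13), for scheme I, by $\varepsilon^p$ and let $\varepsilon\to0$. This gives $|PV_p-r(p)V_p|\le Cd^{\alpha_p-p}$ for $d\le1/2$, and likewise with $\kappa$ in place of $p$. Put $U=V_\kappa-\Lambda V_p$. Since $r(p)<1$ and $\kappa-\alpha_\kappa<p$, we have $PU>U$ for $d\le d_1$, where $d_1$ does not depend on $\Lambda\ge1$. Choose $\Lambda$ so large that $U<0$ for $d\ge d_1$. Then $PU_+\ge U_+$ everywhere, strictly on $\{U>0\}$. That set contains all small $d$, so it has positive measure. The function $V_\kappa-U_+=\min(V_\kappa,\Lambda V_p)$ is integrable and drops out by stationarity. Thus $\Gamma=\int(PU_+-U_+)d\mu>0$.

The choice of $\beta(\varepsilon)$ was arbitrary, so we may let $\beta\to1$ at fixed $\varepsilon$. This gives

$$T=e^{A}\varepsilon^{-\kappa}(1+o(1)),\qquad e^{-A}=c_*\Gamma.\tag{21}$$

The choice $\beta=\exp(-\theta\varepsilon^\kappa)$ gives $\mathbb E\exp(-\theta\varepsilon^\kappa\sigma)\to e^{-A}/(\theta+e^{-A})$, which is the Laplace transform of an exponential law. This completes the proof of *(a)*.

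For $W\ge1$ the model can be solved. Every window $I(z)$ is $[0,1]$, so $\psi_p=1$ and $r(p)=4^{-p}/(1-p)$. Hence $\kappa=1/2$. The distance evolves on its own,

$$d'=4d(1-d)\,\omega,\qquad\omega\ \text{uniform in }[0,1].$$

This is a random logistic map [13], for which stationary beta laws go back to Chamayou and Letac [14]. Here the stationary density is $(2/\pi)\sqrt{(1-d)/d}$. Indeed, its symmetrization about $1/2$ is the arcsine density, so $4d(1-d)$ has the arcsine law. Multiplication by $\omega$ then gives the density

$$\int_d^1\frac{ds}{\pi s^{3/2}(1-s)^{1/2}}=\frac2\pi\sqrt{\frac{1-d}d}.$$

Since $PV_{1/2}=\{d(1-d)\}^{-1/2}$,

$$\Gamma=\frac2\pi\int_0^1\frac{1-\sqrt{1-s}}s\,ds=\frac4\pi(1-\ln2).$$

To bound $c_*$, let $\phi$ interpolate linearly the values $\phi(0)=2y$ and $\phi(k)=k^{-1/2}$ for $k\ge1$. Then, for $k\ge1$,

$$Q\phi(k)=\frac1{4k}\int_0^{4k}\phi\,dt=\phi(k)+\frac{y+\Sigma_{4k}}{4k},\qquad\Sigma_n=\sum_{j=1}^nj^{-1/2}-\frac1{2\sqrt n}-2\sqrt n .$$

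By convexity of $t^{-1/2}$, the sequence $\Sigma_n$ increases, from $\Sigma_4=-1.46554\ldots$ to the limit $\zeta(1/2)=-1.46035\ldots$. So $\phi$ is a supermartingale for $y=|\zeta(1/2)|$ and a submartingale for $y=|\Sigma_4|$. The chain is either absorbed or tends to infinity, where $\phi$ vanishes. Optional stopping therefore gives $2|\zeta(1/2)|\le1/c_*\le2|\Sigma_4|$, that is,

$$7.47<\frac{\pi|\zeta(1/2)|}{2(1-\ln2)}\le e^{A}\le\frac{\pi|\Sigma_4|}{2(1-\ln2)}<7.51 .\tag{22}$$

This proves *(b)*.

We turn finally to the dependence on $W$. For $1/2\le W<1$, every window in the variable $v$ is, up to symmetry, $[-s,1]$ with $0\le s\le1$. Thus $L_{1/2}1=(1+\sqrt s)/(1+s)\ge1$, and the inequality is strict for $W<z<1$. By (5), $r(1/2)>1$, so $\kappa<1/2$.

For weak noise we use the adjoint problem. Given a bounded $\rho\ge0$, not almost everywhere zero, set

$$\mathcal R\rho(z)=\sum_{f(m)=z}\frac{\rho(m)}{a(m)^{1+p}},\qquad\mathcal D\rho(m)=\int_{I(m)}\frac{\mathcal R\rho(z)}{|I(z)|}\,dz .$$

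Integration against $a^{-p}\psi_p\circ f$ shows that $\mathcal D\rho\ge\rho$ implies $p\ge\kappa$, and that $\mathcal D\rho\le\rho$ implies $p\le\kappa$. Put $\delta=1-p$, and note that $a=4\sqrt{1-z}$ at both preimages of $z$.

First take $\delta=W/2100$ with $W\le1/4$, and

$$\rho=m^{-2}1_{m\ge W/2}+256W^{-2}1_{m\ge1-W}.$$

We check that $\mathcal D\rho\ge\rho$ in three ranges, using $|I(z)|\le2W$.

For $W/2\le m\le3W$, the second term gives $\mathcal R\rho\ge16W^{-2}$ on $[0,3W]$. Hence $\mathcal D\rho\ge8W^{-2}\ge\rho$.

For $3W\le m<1-W$, only $z\ge2W$ is involved, and the smaller preimage $m_-$ gives $\mathcal R\rho(z)\ge z^{-2}$. This follows from $m_-a\le z$ when $a\ge1$, and from $m_-^{-2}\ge4\ge z^{-2}$ when $a<1$. Jensen's inequality then gives $\mathcal D\rho\ge m^{-2}$.

For $m\ge1-W$, the preimages in $[(1-W)/2,1/2]$ carry a weight $\int\rho a^{-p}\ge(4W)^\delta/(2\delta)\ge1/(4\delta)$. Hence $\mathcal D\rho\ge1/(8\delta W)>257W^{-2}\ge\rho$.

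It follows that $1-\kappa\ge W/2100$.

For the opposite bound take $\delta=10^5W$ with $W$ small, and $\rho=\rho_1+3\rho_2+\rho_3$, where

$$\rho_1=\frac1{(m+3W)^2},\qquad\rho_2=\frac1{m+3W}+\frac1{1-m+3W},\qquad\rho_3=\frac{1_{m\ge1-11W}}{10^4W^2}.$$

The two preimages obey $m_++m_-=1$ and $m_+m_-=z/4$. With $b=12W(1+3W)$, this gives

$$\mathcal R(\rho_1+3\rho_2)=a^\delta\Big\{\frac1{(z+b)^2}+\frac{2+9W}{(z+b)(1-z)}\Big\}\le a^\delta\Big\{\frac1{(z+12W)^2}+\frac2{z+12W}+\frac2{1-z}\Big\}.\tag{23}$$

The kernel that leads from $\mathcal R$ to $\mathcal D$ is at most $1/W$ and has mass at most $2$. It is a plain average when $2W\le m\le1-2W$. Also $a^\delta\le4^\delta\to1$. The function $\mathcal D\rho_3$ vanishes for $m>45W$ and is at most $10^{-4}W^{-2}/7$. Again there are three ranges.

For $m\le45W$, the first term of (23) contributes at most $4^\delta\max\{2(5/13)^2,(48/56)^2\}\rho_1\le\frac34\rho_1$. The remaining $\rho_1/4\ge10^{-4}W^{-2}$ covers $\mathcal D\rho_3$ and the other terms, which are $O(1/W)$.

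For $45W<m<1-11W$, the last two terms contribute at most $3/(m+3W)+2.9/(1-m+3W)\le3\rho_2-0.1$. The first contributes at most $4^\delta\{1-8W/(m+11W)\}\rho_1$. This exceeds $\rho_1$ only when $m$ is bounded away from zero, and then only by $O(W)$.

For $m\ge1-11W$, integrating the last term gives $\mathcal D\rho\le5/(\delta W)+O(1)<\rho_3$.

So $\mathcal D\rho\le\rho$, and $1-\kappa\le10^5W$ for small $W$. No attempt was made to optimize the two constants. Since $\kappa$ is continuous and positive, tends to $1$ as $W\to0$, and is below its large-$W$ value on $[1/2,1)$, statement *(c)* follows.

In conclusion, the exponential law fitted by LCO holds for every noise strength, with a limiting intercept and an exponential distribution of coalescence times. The MB model has no synchronization threshold. Its slope $B(W)$ is $\frac12\ln10$ throughout $W\ge1$, has its minimum below $W=1$, and rises to $\ln10$ as the noise is switched off.

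The proof also identifies the mechanism. A direct jump from a fixed distance to coalescence has probability $O(\varepsilon)$, whereas the true rate is of order $\varepsilon^\kappa$ with $\kappa<1$. Coalescence is therefore due to rare runs of contraction, and not to a single passage near the critical point. These runs lie outside the range of a diffusion approximation, which for $W\ge1$ would give the exponent $2(\ln4-1)\approx0.77$ in place of $1/2$.

Finally, let us note what is left open. We treated fixed-point arithmetic only, although LCO observed the same behavior in floating point. For $W<1$ the exponent is given by an eigenvalue problem and not in closed form. In particular, we have not located its minimum, for which the data of LCO suggest $W\approx0.6$ and $\kappa\approx1/3$.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990); S. Fahy and D. R. Hamann, *ibid.* **69**, 761 (1992).

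[2] A. Maritan and J. R. Banavar, Phys. Rev. Lett. **72**, 1451 (1994).

[3] A. S. Pikovsky, Phys. Rev. Lett. **73**, 2931 (1994).

[4] H. Herzel and J. Freund, Phys. Rev. E **52**, 3238 (1995).

[5] L. Longa, E. M. F. Curado and F. A. Oliveira, Phys. Rev. E **54**, R2201 (1996); see also L. Longa *et al.*, *ibid.* **56**, 259 (1997).

[6] B. N. Roth and M. Wilkinson, *Numerical coalescence of chaotic trajectories*, arXiv:1912.04241.

[7] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[8] A. S. Pikovsky, Phys. Lett. A **165**, 33 (1992); M. Wilkinson, B. Mehlig, K. Gustavsson and E. Werner, Eur. Phys. J. B **85**, 18 (2012).

[9] V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, *Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms*, arXiv:2503.08244.

[10] G. Alsmeyer, Stochastic Process. Appl. **50**, 37 (1994); corrected version, Universität Münster (1998).

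[11] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974), Chap. 2.

[12] C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

[13] K. B. Athreya and J. Dai, J. Theor. Probab. **13**, 595 (2000).

[14] J.-F. Chamayou and G. Letac, J. Theor. Probab. **4**, 3 (1991).
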